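\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Ql}{\overline{\mathbb{Q}}_l}
\newcommand{\ui}{{\underline{i}}}
\newcommand{\uj}{{\underline{j}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\bB}{\mathbf{B}}
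\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\pH}{{}^{p}\!H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Lusztig sheaves and a chain of framing vertices]
{Lusztig sheaves, a chain of framing vertices and tensor products in the
symmetrizable case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lan, Wu and Xiao realized the integrable highest weight modules of a
symmetrizable quantum group, their tensor products and their signed canonical
bases by localized Lusztig sheaves on framed quivers with an automorphism. We
give a short proof of their theorem, for any number of tensor factors at once.
We replace each framing by a single vertex and join these vertices in a chain.
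Lusztig's theorem for the resulting unframed quiver shows that the flag
complexes span the integral Grothendieck group. These complexes have the same
Gram matrix as the monomials in the tensor product, and the theorem follows.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

\subsection{Quantum groups and tensor products}\label{ss:alg}
Let $C=(c_{ij})$ be a generalized Cartan matrix indexed by a finite set $I'$,
with positive integers $s_i$ such that $s_ic_{ij}=s_jc_{ji}$. The elements of
$I'$ will be orbits of vertices, so we write them as $\ui,\uj$, and we often
drop the underline in subscripts. We follow the conventions of \cite{L} for the
quantum group $\bU$. Thus $v_i=v^{s_i}$,
$[n]_i=(v_i^n-v_i^{-n})/(v_i-v_i^{-1})$, the element $\tilde K_{\pm\ui}$ acts on
vectors of weight $\mu$ by $v_i^{\pm\langle h_i,\mu\rangle}$, and the coproduct
is
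\[
E_\ui\mapsto E_\ui\otimes1+\tilde K_\ui\otimes E_\ui,\qquad
F_\ui\mapsto F_\ui\otimes\tilde K_{-\ui}+1\otimes F_\ui .
\]
The simple roots $\alpha_i$ are linearly independent, and so are the simple
coroots $h_i$.

Put $\cA=\mathbb Z[v,v^{-1}]$. For dominant weights $\lambda^1,\dots,\lambda^N$
consider the tensor product
\[
M={}_\cA L(\lambda^N)\otimes_\cA\cdots\otimes_\cA{}_\cA L(\lambda^1)
\]
of the integral forms of the irreducible highest weight modules. For $N=0$ this
is the trivial module $\cA$. Throughout the paper, a superscript $\circ$ means
that $\lambda^1$ has been removed from the list. Define $\iota:M^\circ\to M$ by
$\iota(x)=x\otimes v_{\lambda^1}$, where $v_{\lambda^1}$ is the highest weight
vector. This map commutes with every $E_\ui$.

The product of the contravariant forms of the factors is a symmetric form on
$M$. Distinct weight spaces are orthogonal for it, and
\begin{equation}\label{eq:form}
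(F_\ui^{(n)}x,y)=(x,v_i^{n^2}\tilde K_{-\ui}^{\,n}E_\ui^{(n)}y),\qquad
(\iota x,\iota y)=(x,y);
\end{equation}
see \cite[19.1.2, 17.1.3]{L}. The quasi-$\mathcal R$-matrix defines an
antilinear involution $\Psi$ of $M$, which commutes with all $F_\ui^{(n)}$ and
with $\iota$. The canonical basis $\bB=\{b_N\diamond\cdots\diamond b_1\}$ is an
$\cA$-basis of $M$ consisting of $\Psi$-fixed weight vectors. Its transition
matrix to the tensor product of the canonical bases has entries in
$\mathbb Z[v^{-1}]$ and is the identity modulo $v^{-1}$
\cite[Theorem 2.9]{BW}. By \cite[19.3.3]{L}, it therefore satisfies
\begin{equation}\label{eq:orth}
(b,b')\in\delta_{b,b'}+v^{-1}\mathbb Z[v^{-1}]\qquad(b,b'\in\bB).
\end{equation}

\subsection{Quivers with automorphisms}
Let $Q$ be a finite quiver with vertex set $I$ and orientation $\Omega$. Let $a$
be an automorphism of $Q$ of order $o$ which is admissible, that is, no arrow
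has both ends in one orbit. We assume that $(Q,a)$ is associated with $C$: the
set of orbits is $I'$, the orbit $\ui$ of a vertex $i$ has $s_i$ elements, and
$i$ is joined to an orbit $\uj\neq\ui$ by $-c_{ij}$ edges. Such a quiver exists
for every $C$ \cite[14.1.2]{L}. Put $\cO=\mathbb Z[\zeta]$ and
$\cO'=\cO[v,v^{-1}]$, where $\zeta\in\Ql$ is a primitive $o$-th root of unity.

Lusztig \cite[Chapters 11--14]{L} obtains $\bU^-$ and its signed basis from
pairs $(A,\phi)$, where $A$ is a semisimple complex on a representation space
of $Q$ and $\phi:a^*A\to A$ is an isomorphism. The Grothendieck group is taken
modulo traceless pairs; we recall it in Section \ref{ss:periodic}.

\subsection{Earlier realizations of integrable modules}
For symmetric $C$, Zheng \cite{Z} realized $M$ by localizing categories of
sheaves on framed quivers, and Li \cite{Li} compared the simple objects with the
canonical basis. Fang, Lan and Xiao \cite{FLX} and Fang and Lan \cite{FL1}
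developed this construction in terms of Lusztig sheaves. Still in the symmetric
case, Fang and Lan \cite{FL2} and Fang and He \cite{FH} obtain canonical bases
of tensor products algebraically from a larger quantum group. There are also
categorifications by KLR algebras and their relatives \cite{KK,W1,W2}.

Lan, Wu and Xiao \cite{LWX} combined localization with the automorphism $a$.
They defined a Grothendieck group $\cK$ of pairs in localized categories
$\cQ_\nu/\cN_\nu$, functors $\cE^{(n)}_\ui,\cF^{(n)}_\ui,\cK_{\pm\ui}$ and a
geometric pairing, and they proved that these realize $M$ for every
symmetrizable $C$.

\subsection{The realization theorem and its proof}
The purpose of this paper is to give a short proof of the main theorem of
\cite{LWX}, which consists of Theorem 4.6 there, its extension to tensor
products in Section 4.4, and the results on signed bases in Sections 4.5
and 4.6. The last of these are stated there for $N\leqslant2$. In the statement
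below, $w$ runs over the $a$-words of Section \ref{ss:orbit}, which index both
the flag complexes $L_w$ and certain monomials $m_w\in M$.

\begin{theorem}\label{main}
Let $N\geqslant1$.
\begin{enumerate}
\item Every nonzero simple perverse sheaf $L$ in $\cQ_\nu/\cN_\nu$ with
$a^*L\cong L$ underlies a self-dual pair $(L,\phi)$. Here $\phi$ is unique for
odd $o$, and unique up to sign for even $o$. Let $\cB\subset\cK$ be the set of
all the classes $\pm[L,\phi]$ so obtained.
\item The functors $\cE^{(n)}_\ui,\cF^{(n)}_\ui,\cK_{\pm\ui}$ act on $\cK$.
There is a unique $\cO'$-linear isomorphism
\[
\chi:\cK\longrightarrow\cO'\otimes_\cA M,\qquad \chi[L_w]=m_w,
\]
and it identifies these functors with
$E^{(n)}_\ui,F^{(n)}_\ui,\tilde K_{\pm\ui}$.
\item The map $\chi$ identifies the geometric pairing with the contravariant
form, and Verdier duality with $\Psi$ (extended by $\zeta\mapsto\zeta^{-1}$).
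\item We have $\chi(\cB)=\bB\cup-\bB$. In particular, $\chi$ maps the
$\cA$-span of $\cB$ onto $M$.
\end{enumerate}
\end{theorem}

In \cite{LWX} the isomorphism for tensor products is given by a restriction
functor. Proposition \ref{res} shows that it agrees with $\chi$.

The proof in \cite{LWX} repeats Lusztig's inductions in the framed setting, at
sinks and at sources, to obtain self-duality, spanning and integrality. It then
proves that a restriction map and an induction map are surjective, compares
ranks, and checks $\bU$-linearity with a Mackey-type formula. The comparison of
the two forms comes afterwards. We shorten this in three ways.
\begin{itemize}
\item We join the framings by arrows, so that their order in a flag can be read
from the support of the flag complex. Self-duality, spanning and integrality
then follow together from Lusztig's theorem for unframed quivers, with no further
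induction (Lemma \ref{key}).
\item We compare the forms first. Two spanning families with the same Gram
matrix for nondegenerate forms satisfy the same linear relations. This gives
$\chi$ without restriction functors, rank counts, Serre relations or
integrability.
\item We check the rank one relations by graded traces on $a$-stable orbits in a
product of Grassmannians (Lemma \ref{kernel}). The other orbits need not be
examined.
\end{itemize}

Several ingredients are borrowed. Replacing a framing by one vertex is
Crawley-Boevey's trick \cite{CB}, which Webster \cite{W2} applied to tensor
products. Finding a tensor product inside a larger $\bU^-$ is the theme of
\cite{Li,FL2,FH}. We have not seen the chain of framing vertices used before.
Identifying a Grothendieck group through a bilinear form goes back to
\cite[Chapter 13]{L}, and is used for tensor products in \cite{Z,W1}. The
Grassmannian correspondences are those of \cite{BLM,Z,LWX}, and the adjunction
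and closed embedding in Proposition \ref{pairing} also appear in \cite{LWX}.

Besides general sheaf theory and the facts in Section \ref{ss:alg}, the proof of
Theorem \ref{main} quotes two results, both of which \cite{LWX} also uses.
Proposition \ref{setup} says that the functors are defined on the localization,
and is needed to state the theorem. Theorem \ref{lusztig} is from Lusztig's
book.

\subsection{Organization of the paper}
Section 2 sets up the localization without the automorphism. Section 3 brings in
the automorphism and proves the relations between the functors. Section 4
contains the key lemma, the pairing and the proof of Theorem \ref{main}.

\section{The category $\cQ_\nu/\cN_\nu$ and its functors}

\subsection{Flag complexes}\label{ss:flag}
We work with $\Ql$-sheaves over an algebraically closed field $\mathbf k$ of
positive characteristic different from $l$, and fix a trivialization of the Tate
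twist. The $N$-framed quiver is $Q$ with new vertices $i^k$ and arrows
$i\to i^k$, for $i\in I$ and $1\leqslant k\leqslant N$. Put
$\omega_i^k=\langle h_i,\lambda^k\rangle$, place $W_i^k=\mathbf k^{\omega_i^k}$
at $i^k$, and let $W^k=\bigoplus_iW^k_i$. For $\nu\in\mathbb N[I]$ set
$V_i=\mathbf k^{\nu_i}$ and
\[
T_i=\bigoplus_{(i\to j)\in\Omega}V_j\oplus\bigoplus_{k=1}^NW_i^k,\qquad
\bE_\nu=\bigoplus_{i\in I}\Hom(V_i,T_i),\qquad
\fX_\nu=\Big[\bE_\nu\Big/\prod_{i\in I}GL(V_i)\Big].
\]
Let $\cD_\nu=\cD(\fX_\nu)$ be the bounded constructible derived category. The
perverse $t$-structure and the Verdier duality $\bD$ are normalized as on the
variety $\bE_\nu$.

A \emph{word} is a sequence
\[
w=\bnu^1\be^1\bnu^2\be^2\cdots\bnu^N\be^N\bnu^{N+1},
\]
where each $\bnu^k$ is a possibly empty sequence of letters $ni$
($n\geqslant1$, $i\in I$), and the letter $\be^k$ stands for the dimension
vector of $W^k$. The degree $\nu$ of $w$ is the sum of its letters $ni$.
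Consider the points $x\in\bE_\nu$ together with a decreasing $x$-stable graded
flag in $V\oplus\bigoplus_kW^k$ whose successive quotients have the dimensions
listed in $w$. They form a smooth variety $\mathrm{Fl}_w$ with a proper map
$\pi_w$ to $\bE_\nu$. The \emph{flag complex}
$L_w=\pi_{w!}\Ql[\dim\mathrm{Fl}_w]$ is self-dual, and it is semisimple by the
decomposition theorem \cite{BBD}.

\begin{definition}
The set $\cP_\nu$ consists of the simple perverse sheaves which occur, up to
shift, in some $L_w$ of degree $\nu$. Finite sums of their shifts form the full
subcategory $\cQ_\nu\subset\cD_\nu$.
\end{definition}

\subsection{Localizations}\label{ss:loc}
For $i\in I$, choose an orientation of $Q$ in which $i$ is a source. Let
$\cN_{\nu,i}$ consist of the complexes whose Fourier--Deligne transform to that
orientation vanishes on the open set where $V_i\to T_i$ is injective. Let
$\cN_\nu$ be the thick subcategory generated by all $\cN_{\nu,i}$.

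\begin{definition}
The category $\cQ_\nu/\cN_\nu$ is the full subcategory of the Verdier quotient
$\cD_\nu/\cN_\nu$ on the objects isomorphic to objects of $\cQ_\nu$.
\end{definition}

Each $\cN_{\nu,i}$ is the kernel of a $t$-exact functor. Hence a complex lies in
$\cN_\nu$ exactly when each of its perverse composition factors lies in some
$\cN_{\nu,i}$. In this situation the quotient has a bounded $t$-structure for
which the quotient functor is $t$-exact, and its heart is the Serre quotient
(see, for example, \cite[Proposition 2.20]{AGH}). So the simple perverse sheaves
outside $\cN_\nu$ remain simple and pairwise non-isomorphic in the quotient, and
their endomorphisms are scalars.

\subsection{The functors}\label{ss:functors}
Let $\fX_\nu\xleftarrow{\alpha}\mathfrak Z\xrightarrow{\beta}\fX_{\nu+ni}$ be
the stack of framed representations with a subrepresentation of codimension
$ni$. Lusztig's induction functor is
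\[
\cF_i^{(n)}=\beta_!\alpha^*[n(\nu_i+\dim T_i)].
\]
Let $\iota:\fX^\circ_\nu\to\fX_\nu$ be the closed embedding given by the
vanishing of all maps to $W^1$. Both $\cF_i^{(n)}$ and $\iota_!$ commute with
$\bD$, and
\begin{equation}\label{eq:words}
\cF_i^{(n)}L_w=L_{(ni)w},\qquad \iota_!L_w=L_{\be^1w}.
\end{equation}
For $\cF_i^{(n)}$ see \cite[Section 9.2]{L}. The second equality holds because
the two flag varieties coincide.

Suppose that $i$ is a source, and put $r=\nu_i$. Let $u:Y_r\to\fX_\nu$ be the
open substack where $V_i\to T_i$ is injective. It classifies a framed
representation of the quiver with $i$ deleted, together with an $r$-dimensional
subspace of $T_i$. Two nested subspaces give a correspondence
$Y_{r-n}\xleftarrow{q}Y_{r-n,r}\xrightarrow{p}Y_r$ of smooth proper maps, and
\[
\cE_i^{(n)}=u_!q_!p^*u^*[-nr].
\]
For other orientations one conjugates by the Fourier--Deligne transform.

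\begin{proposition}[{\cite[Sections 2.1, 2.3]{Z}; see also
\cite[Section 3]{FLX}}]\label{setup}
The subcategories $\cN_\nu$ and the functors $\cE_i^{(n)}$, $\cF_i^{(n)}$ are
independent of the chosen orientations, up to Fourier--Deligne transform. The
functors $\cE_i^{(n)}$, $\cF_i^{(n)}$ and $\bD$ preserve the subcategories
$\cN_\nu$.
\end{proposition}

This statement depends only on the total framing $\bigoplus_kW^k$, so the
references apply for every $N$. The functors $\iota_!$ and $\iota^*$ also
preserve the subcategories $\cN_\nu$. Indeed, they commute with the transforms
by base change, and $\iota$ does not change the kernel of $V_i\to T_i$.

By \eqref{eq:words}, the transforms take $L_w$ to $L_w$. If $w$ ends with $ni$
and $i$ is a source, then the last step of a stable flag lies in the kernel of
$V_i\to T_i$, so $L_w\in\cN_\nu$. Our category $\cQ_\nu/\cN_\nu$ is therefore
the one in \cite{LWX}, where $\bnu^{N+1}$ is required to be empty.

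\section{The automorphism and the functors $\cE^{(n)}_\ui,\cF^{(n)}_\ui$}

\subsection{Periodic functors and Grothendieck groups}\label{ss:periodic}
Let $\cC$ be a $\Ql$-linear additive category with a shift, and let $a^*$ be a
linear functor commuting with the shift, with $(a^*)^o=\mathrm{Id}$. A
\emph{pair} is an object $A$ with an isomorphism $\phi:a^*A\to A$ whose $o$-fold
composite is the identity. For two pairs $(A,\phi)$ and $(B,\psi)$, we let $a$
act on $\Hom(A,B)$ by $f\mapsto\psi\circ a^*f\circ\phi^{-1}$. The fixed elements
are the morphisms of pairs. A pair is \emph{traceless} if it is a sum of
$t\geqslant2$ objects permuted cyclically by $\phi$, where $t$ divides $o$. The
$\cO'$-module $\sK(\cC)$ is generated by the isomorphism classes of pairs,
subject to additivity, the vanishing of traceless pairs, and
\[
[A[1],\phi[1]]=v[A,\phi],\qquad [A,\zeta\phi]=\zeta[A,\phi].
\]
A linear functor commuting with $a^*$ and the shift induces a linear map on
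these groups. In the same way, a bilinear functor induces a bilinear map.

Let $\cD$ be an equivariant derived category or one of the quotients
$\cD_\nu/\cN_\nu$, with a $t$-exact periodic functor $a^*$. Each simple perverse
object $L$ with $a^*L\cong L$ underlies a pair $(L,\phi_L)$, as one sees by
rescaling. The formula
\[
\mu_L[A,\phi]=\sum_n\tr\big(a,\Hom(L,\pH^nA)\big)v^{-n}
\]
defines a linear form on $\sK(\cD)$, since an operator which permutes summands
without fixing any has trace zero. The next lemma is a form of
\cite[11.1.8]{L}.

\begin{lemma}\label{basis}
Let $\cS\subset\cD$ consist of the finite sums of shifts of the objects in an
$a^*$-stable set of simple perverse objects. The classes $[L,\phi_L]$ of the
$a^*$-fixed members of this set form a basis of $\sK(\cS)$, with coordinate
functions $\mu_L$. In particular, $\sK(\cS)\to\sK(\cD)$ is injective.
\end{lemma}

\begin{proof}
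Given a pair $(A,\phi)$ in $\cS$, choose a map $\bigoplus_n\pH^n(A)[-n]\to A$
which induces the identity on perverse cohomology. Its average over the powers
of $a$ has the same property, so it is an isomorphism of pairs. Now split each
$\pH^nA$ into isotypic parts. Those moved by $a^*$ form traceless pairs. Each
remaining part has the form $(L\otimes U,\phi_L\otimes g)$, with $U$ a vector
space and $g^o=1$, and its class is $\tr(g)[L,\phi_L]$. So the given classes
span. The forms $\mu_L$ are dual to them.
\end{proof}

\subsection{The functors attached to an orbit}\label{ss:orbit}
From now on $\nu$ is $a$-stable. The identity matrices $V_i\to V_{a(i)}$ and
$W_i^k\to W^k_{a(i)}$ make $a$ act on $\fX_\nu$. The functor $a^*$ permutes the
$\cN_{\nu,i}$ and the $L_w$. Following \cite{LWX}, put
\[
\cK=\bigoplus_\nu\sK(\cQ_\nu/\cN_\nu),\qquad
\bD(A,\phi)=(\bD A,(\bD\phi)^{-1}),\qquad
\wt(\nu)=\sum_k\lambda^k-\sum_{\ui\in I'}\nu_i\alpha_i,
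\]
\[
\cE_\ui^{(n)}=\prod_{i\in\ui}\cE_i^{(n)},\qquad
\cF_\ui^{(n)}=\prod_{i\in\ui}\cF_i^{(n)},\qquad
\cK_{\pm\ui}=\mathrm{Id}[\pm s_i\langle h_i,\wt(\nu)\rangle].
\]

Each of the two products is given by a single correspondence. Fix $\ui$ and
reverse all arrows which end in $\ui$. The new orientation is $a$-stable, and
all vertices of $\ui$ are sources. Write $s=s_i$, $r=\nu_i$ and $m=\dim T_i$,
so that $\langle h_i,\wt(\nu)\rangle=m-2r$. We now let $u:Y_r\to\fX_\nu$ be the
open substack where $V_i\to T_i$ is injective for all $i\in\ui$. Over the stack
$\dot\fX$ of framed representations with $\ui$ deleted, it is a bundle with
fibre
\[
\cG_r=\prod_{i\in\ui}\mathrm{Gr}(r,T_i).
\]
Define $Y_{r-n,r}$, $p$ and $q$ by nested subspaces, as before. A complex which
vanishes on $Y_r$ is an iterated extension of objects of the $\cN_{\nu,i}$,
$i\in\ui$. Hence $\cD_\nu/\cN_\nu$ is a Verdier quotient of $\cD(Y_r)$.
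Injectivity passes to subrepresentations, and a change at one vertex of $\ui$
does not affect the others. Base change therefore shows that our functors are
induced by the following functors on $\cD(Y_r)$:
\begin{equation}\label{eq:EF}
\cE_\ui^{(n)}=q_!p^*[-snr],\qquad \cF_\ui^{(n)}=p_!q^*[sn(m+r)].
\end{equation}

The action of $a$ on the correspondences makes these functors act on pairs. The
isomorphisms of functors that we use, including the commutation of induction
with $\bD$ and with the Fourier--Deligne transform
\cite[Sections 9.2, 10.2]{L}, are built from base change, the projection
formula, adjunctions and trace maps for $a$-equivariant diagrams. These are
natural under isomorphisms of diagrams, so they give isomorphisms of pairs.

Write $n\ui$ for the string of letters $(ni)_{i\in\ui}$. Their order does not
affect the flag variety, because no arrow joins them. An \emph{$a$-word} is a
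word made of such strings and the letters $\be^k$. For an $a$-word $w$, the
action of $a$ on $\mathrm{Fl}_w$ makes $L_w$ a self-dual pair, whose class we
denote by $[L_w]$. By \eqref{eq:words}, this class is obtained from the class
$1$ of the empty word ($N=0$, $\nu=0$) by reading $w$ from right to left, and
applying $\cF_\ui^{(n)}$ for $n\ui$ and $\iota_!$ for $\be^k$. Define
$m_w\in M$ by applying $F_\ui^{(n)}$ and $\iota$ to $1\in\cA$ in the same way.
For example, $w=\ui\,\be^1\uj\,\be^2$ gives
$m_w=F_\ui(F_\uj v_{\lambda^2}\otimes v_{\lambda^1})$.

\subsection{Commutation relations}
The group $\Gamma=\prod_{i\in\ui}GL(T_i)$ acts on $\cG_r\times\cG_{r'}$ with
connected stabilizers. The orbit of $(S,S')$ is determined by the numbers
$\dim(S_i\cap S_i')$, and it is $a$-stable when they are all equal. By a
\emph{correspondence} we now mean a smooth projective variety $Z$ with a map
$f:Z\to\cG_r\times\cG_{r'}$, equivariant for compatible actions of $\Gamma$ and
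$a$. Pull-back and push-forward along the associated bundle over $\dot\fX$ give
an operator
\[
[Z]:\sK(\cD(Y_r))\longrightarrow\sK(\cD(Y_{r'})).
\]
For an $a$-stable orbit $O$, put
$\tau_O(Z)=\sum_n\tr\big(a,H^0(O,R^nf_!\Ql)\big)v^{-n}$.

\begin{lemma}\label{kernel}
\textup{(1)} Let $Z_t$ be correspondences and $c_t\in\cO'$. If
$\sum_tc_t\tau_O(Z_t)=0$ for every $a$-stable orbit $O$, then
$\sum_tc_t[Z_t]=0$.

\textup{(2)} Suppose that $f^{-1}(O)\to O$ is the fibre product of the
projectivizations of $s$ vector bundles of rank $d\geqslant0$, which $a$
permutes cyclically. Then $\tau_O(Z)=\{d\}$, where
\[
\{d\}=\sum_{e=0}^{d-1}v_i^{-2e}=v_i^{1-d}[d]_i .
\]
\end{lemma}

\begin{proof}
(1) Let $\cS$ be the category of $\Gamma$-equivariant semisimple complexes on
$\cG_r\times\cG_{r'}$. It contains $f_!\Ql$ by the decomposition theorem. An
object $K$ of $\cS$ defines a complex on $Y_r\times_{\dot\fX}Y_{r'}$, and the
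convolution $(K,A)\mapsto\pr_{2!}(K\otimes\pr_1^*A)$ is a bilinear functor. By
the projection formula, $[Z]$ is convolution with the class of $f_!\Ql$ in
$\sK(\cS)$.

The formula for $\tau_O$, applied to the cohomology sheaves of $K$, defines a
linear form on $\sK(\cS)$. By Lemma \ref{basis}, the complexes
$\mathrm{IC}(O')$ of the $a$-stable orbits $O'$ give a basis of $\sK(\cS)$. The
value of $\tau_O$ on $\mathrm{IC}(O')$ is zero unless
$O\subset\overline{O'}$, and is a unit if $O=O'$. Hence the forms $\tau_O$
separate the elements of $\sK(\cS)$.

(2) The space $\bigoplus_nH^0(O,R^nf_!\Ql)$ has a basis of monomials
$\prod_{i\in\ui}\xi_i^{e_i}$, $0\leqslant e_i<d$, in the hyperplane classes.
The automorphism permutes this basis. It fixes exactly the monomials whose
exponents all have the same value $e$, and such a monomial has degree $2se$.
\end{proof}

\begin{proposition}\label{relations}
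The following identities hold in the groups $\sK(\cD_{\nu'}/\cN_{\nu'})$, when
applied to the class of a pair in $\cD_\nu$ \textup(in $\cD^\circ_\nu$ for the
first one\textup):
\begin{gather*}
\cE_\ui\,\iota_!=\iota_!\,\cE_\ui,\qquad
\cE_\ui\cF_\uj-\cF_\uj\cE_\ui
=\delta_{\ui,\uj}\,[\langle h_i,\wt(\nu)\rangle]_i,\\
\cE_\ui\cE_\ui^{(n-1)}=[n]_i\,\cE_\ui^{(n)},\qquad
\cF_\ui\cF_\ui^{(n-1)}=[n]_i\,\cF_\ui^{(n)}.
\end{gather*}
\end{proposition}

\begin{proof}
We use the orientation of Section \ref{ss:orbit}. It suffices to prove the
identities on the stacks $Y_r$.

The functors $\iota_!$ and $\cF_\uj$, for $\uj\neq\ui$, are shifts of pull-back
and push-forward along a stack of inclusions $x'\subset x$ in which $V_i'=V_i$
and $T_i'\subset T_i$ for all $i\in\ui$. So $x'$ is injective at $\ui$ if and
only if $x$ is. By base change, the composite with $\cE_\ui$ in either order is
given by the same stack. It classifies an inclusion of representations with
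$\ui$ deleted, together with subspaces $S_i^-\subset S_i\subset T_i'$ of
dimensions $r-1$ and $r$ for $i\in\ui$. The shifts also agree: that of $\cE_\ui$
depends only on $r$, and that of $\cF_\uj$ does not depend on $r$, since no
arrow ends in $\ui$. Thus both functors commute with $\cE_\ui$.

By \eqref{eq:EF}, we have $\cE_\ui\cF_\ui=v_i^{m-1}[Z^+]$ and
$\cF_\ui\cE_\ui=v_i^{m-1}[Z^-]$. Here $Z^\pm$ consists of the triples
$(S,S',S'')\in\cG_r\times\cG_r\times\cG_{r\pm1}$ in which $S''$ contains,
respectively is contained in, both $S$ and $S'$. Consider the orbit on which
$\dim(S_i\cap S_i')=r-c$ for all $i$. If $c\geqslant2$, both fibres are empty.
If $c=1$, both are points. If $c=0$, they are $\prod_i\mathbb P(T_i/S_i)$ and
$\prod_i\mathbb P(S_i^*)$. The diagonal correspondence gives the identity
operator, so Lemma \ref{kernel} yields
\[
\cE_\ui\cF_\ui-\cF_\ui\cE_\ui=v_i^{m-1}\big(\{m-r\}-\{r\}\big)=[m-2r]_i .
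\]

Finally, the correspondence for $\cE_\ui\cE_\ui^{(n-1)}$ is a
$(\mathbb P^{n-1})^s$-bundle over the one for $\cE_\ui^{(n)}$, and by
\eqref{eq:EF} its shift is larger by $s(n-1)$. Lemma \ref{kernel} gives the
factor $v_i^{n-1}\{n\}=[n]_i$. These two sentences also hold with $\cF$ in place
of $\cE$.
\end{proof}

\begin{corollary}\label{straighten}
The functors $\cE_\ui^{(n)}$, $\cF_\ui^{(n)}$ and $\iota_!$ preserve the
categories $\cQ_\nu/\cN_\nu$. For every $\ui$, $n$ and $a$-word $w$, there are
$c_{w'}\in\mathbb Q(v)$, indexed by $a$-words, such that both
\begin{equation}\label{eq:straighten}
\cE_\ui^{(n)}[L_w]=\sum_{w'}c_{w'}[L_{w'}]\qquad\text{and}\qquad
E_\ui^{(n)}m_w=\sum_{w'}c_{w'}m_{w'}
\end{equation}
hold, in $\mathbb Q(v)\otimes_\cA\cK$ and in $\mathbb Q(v)\otimes_\cA M$
respectively.
\end{corollary}

\begin{proof}
Use Proposition \ref{relations} to replace divided powers by ordinary powers,
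and to move each $\cE_\ui$ to the right until it reaches $1$, which it kills.
The operators $E_\ui$, $F_\ui$ and $\iota$ obey the same rules. This proves
\eqref{eq:straighten}, with the first equality in
$\mathbb Q(v)\otimes_\cA\sK(\cD_{\nu'}/\cN_{\nu'})$, where $\nu'$ is the degree
of the words $w'$. By Lemma \ref{basis}, only the first assertion remains to be
proved.

For $\cF_\ui^{(n)}$ and $\iota_!$ it follows from \eqref{eq:words}. For
$\cE_\ui^{(n)}$ it suffices to treat a single $\cE_i^{(n)}$, so we may take
$a=\mathrm{id}$. Since $p$ is smooth and $q$ is proper, $q_!p^*u^*L_w$ is a
proper direct image of a shifted constant sheaf on a smooth stack, and so is
semisimple. In the quotient, $u_!$ agrees with intermediate extension on simple
perverse sheaves. Hence $\cE_i^{(n)}L_w$ is semisimple there. Applying $\mu_L$
to \eqref{eq:straighten} shows that it has no simple summand $L$ outside
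$\cP_{\nu'}$. So it lies in $\cQ_{\nu'}/\cN_{\nu'}$, and so do its direct
summands.
\end{proof}

\section{The Grothendieck group and its signed basis}

\subsection{Key lemma}
We use the following theorem on unframed quivers. It involves no localization.

\begin{theorem}[{Lusztig \cite[Propositions 12.5.2 and 12.6.3]{L}}]
\label{lusztig}
Consider any finite quiver with an admissible automorphism $a$, and an
$a$-stable dimension vector. Let $\widehat\cQ$ be its category of Lusztig
sheaves, defined as in Section \ref{ss:flag} with $N=0$. Every $a^*$-fixed
simple perverse sheaf in $\widehat\cQ$ underlies a self-dual pair. In
$\sK(\widehat\cQ)$, these pairs have the same $\cA$-span as the flag complexes
of $a$-words.
\end{theorem}

Lusztig works in the non-equivariant derived category. By Lemma \ref{basis} this
gives the same Grothendieck group, since forgetting the action of a connected
group is fully faithful on perverse sheaves. For the same reason we may ignore
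equivariance in the next proof.

\begin{lemma}\label{key}
Let $N\geqslant1$. Every $a^*$-fixed $L\in\cP_\nu$ underlies a self-dual pair.
In $\sK(\cQ_\nu)$, these pairs have the same $\cA$-span as the classes $[L_w]$
of the $a$-words of degree $\nu$.
\end{lemma}

\begin{proof}
Form a quiver $\widehat Q$ by adding to $Q$ vertices $\infty_1,\dots,\infty_N$,
with $\omega_i^k$ arrows $i\to\infty_k$ for all $i$ and $k$, and a chain of
arrows
\[
\infty_1\xrightarrow{\ z_1\ }\infty_2\xrightarrow{\ z_2\ }\cdots
\xrightarrow{\ z_{N-1}\ }\infty_N .
\]
Extend $a$ so that it fixes the chain and sends the $t$-th arrow $i\to\infty_k$
to the $t$-th arrow $a(i)\to\infty_k$. This automorphism is admissible. The
representation space of dimension $\nu+\sum_k\infty_k$ is
$\bE_\nu\times\mathbb A^{N-1}$, where $\mathbb A^{N-1}$ has the coordinates
$z_k$ and the trivial action of $a$. Let $\pr$ be the projection to $\bE_\nu$,
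and let $\sigma(x)=(x,1,\dots,1)$.

A flag type $w$ for $\widehat Q$ of this dimension contains each $\infty_k$
exactly once. Let $\widehat L_w$ be its flag complex. If $\infty_k$ precedes
$\infty_{k+1}$, then every step of the flag which contains the line at
$\infty_k$ also contains the line at $\infty_{k+1}$, so stability puts no
condition on $z_k$. Otherwise, stability forces $z_k=0$. There are thus two
cases.
\begin{itemize}
\item The vertices $\infty_k$ occur in increasing order. Reading $\infty_k$ as
$\be^k$ turns $w$ into a word for the framed quiver, and every word of degree
$\nu$ arises in this way. We have $\widehat L_w=\pr^*L_w[N-1]$, as pairs if $w$
is an $a$-word.
\item They occur in another order. Then $\widehat L_w$ is supported on some
hyperplane $z_k=0$, so $\sigma^*\widehat L_w=0$.
\end{itemize}
Hence $\pr^*[N-1]$ maps $\cQ_\nu$ to $\widehat\cQ$, and $\sigma^*[1-N]$ maps
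$\widehat\cQ$ to $\cQ_\nu$ and is a left inverse. Every simple perverse sheaf in
$\widehat\cQ$ is either killed by $\sigma^*$ or of the form $\pr^*L[N-1]$ with
$L\in\cP_\nu$.

The functor $\pr^*[N-1]$ is fully faithful on perverse sheaves, preserves
simplicity, and commutes with $a^*$ and $\bD$. So the self-dual pairs on $L$
correspond to those on $\pr^*L[N-1]$, and the first assertion follows from
Theorem \ref{lusztig}. For the second, apply $\sigma^*[1-N]$ to the equality of
spans in that theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Lemma \ref{key} gives a self-dual pair $(L,\phi)$. Since $L$ has only scalar
endomorphisms in the quotient, the pairs on $L$ are the $(L,\eta\phi)$ with
$\eta^o=1$, and no two of them are isomorphic. The dual of $(L,\eta\phi)$ is
$(L,\eta^{-1}\phi)$. So this pair is self-dual exactly when $\eta^2=1$.
\end{proof}

Choose one self-dual pair for each such $L$. By Lemma \ref{basis} their classes
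form an $\cO'$-basis $\cB_0$ of $\cK$, and $\cB=\cB_0\cup-\cB_0$.

\begin{corollary}\label{span}
The classes $[L_w]$ of the $a$-words have the same $\cA$-span in $\cK$ as
$\cB$. The monomials $m_w$ span $M$ over $\cA$.
\end{corollary}

\begin{proof}
The first statement is the image of Lemma \ref{key} under localization. For the
second (cf.\ \cite[Lemma 2.3]{BW}), let $M_1$ be the span of the $m_w$. It is
stable under all $F_\ui^{(n)}$, and it contains
$M^\circ\otimes v_{\lambda^1}$ by induction on $N$. For weight vectors $x$ and
$y$, the coproduct gives
\[
F_\ui^{(n)}(x\otimes y)\in x\otimes F_\ui^{(n)}y
+\sum_{t<n}M^\circ\otimes F_\ui^{(t)}y .
\]
By induction on $n_1+\dots+n_d$, it follows that $M_1$ contains
$M^\circ\otimes F_{\ui_1}^{(n_1)}\cdots F_{\ui_d}^{(n_d)}v_{\lambda^1}$. Hence
$M_1=M$.
\end{proof}

\subsection{Geometric pairing}
For pairs $(A,\phi)$ and $(B,\psi)$ in $\cQ_\nu/\cN_\nu$, the geometric pairing
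of \cite{LWX} is
\[
([A,\phi],[B,\psi])=
\sum_n\tr\big(a,\Hom_{\cD_\nu/\cN_\nu}(\bD A,B[n])\big)v^{-n}.
\]
Classes of different degrees $\nu$ are declared orthogonal.

\begin{proposition}\label{pairing}
This formula defines a symmetric $\cO'$-bilinear form $\cK\times\cK\to\cO'$. It
satisfies \eqref{eq:form}, with the functors in place of the operators, and
$(b,b')\in\delta_{b,b'}+v^{-1}\cO[v^{-1}]$ for $b,b'\in\cB_0$.
\end{proposition}

\begin{proof}
We have three isomorphisms of graded Hom spaces, each compatible with $a$.
First, duality exchanges the roles of $A$ and $B$. Second,
$p:Y_{r,r+n}\to Y_{r+n}$ is smooth of relative dimension $snr$, and $q$ is
proper. So by \eqref{eq:EF}, the right adjoint of
$\cF_\ui^{(n)}:\cD(Y_r)\to\cD(Y_{r+n})$ is
\[
q_*p^![-sn(m+r)]=q_!p^*[sn(r-m)]=\cE_\ui^{(n)}[sn^2-sn(m-2r)].
\]
Both functors preserve the subcategories that we localize by, so the adjunction
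passes to the quotients. Third, the adjunction between $\iota^*$ and
$\iota_*=\iota_!$ passes to the quotients for the same reason. Its counit is an
isomorphism, so $\iota_!$ remains fully faithful.

Next, $\bigoplus_n\Hom(\bD A,B[n])$ is finite-dimensional. To see this, we may
forget $a$, take $A=L_w$ and $B=L_{w'}$, and use induction on
$N+\sum_i\nu_i$. If one of the words begins with a letter $ni$, the first two
isomorphisms and Corollary \ref{straighten} reduce $\nu$. If both begin with
$\be^1$, the third reduces $N$. If both are empty, the space is $\Ql$.

The traces are therefore defined. They vanish if either pair is traceless, so we
obtain a bilinear form with values in $\cO'$. Since $\cF_\ui^{(n)}$ and
$\iota_!$ commute with $\bD$, the three isomorphisms give symmetry and
\eqref{eq:form}. Finally, let $L$ and $L'$ be simple objects in the heart of
$\cD_\nu/\cN_\nu$. Then $\Hom(L,L'[n])=0$ for $n<0$, and also for $n=0$ if
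$L\not\cong L'$. The space $\Hom(L,L)$ is spanned by the identity, which $a$
fixes. As the pairs in $\cB_0$ are self-dual, this proves the last assertion.
\end{proof}

\subsection{Highest weight modules and their tensor products}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
We claim that, for all $a$-words $w$ and $w'$,
\begin{equation}\label{eq:gram}
([L_w],[L_{w'}])=(m_w,m_{w'}).
\end{equation}
Both sides vanish unless the words have the same degree $\nu$. We use induction
on $N+\sum_i\nu_i$. If both words are empty, both sides are $1$. If both begin
with $\be^1$, we remove this letter by \eqref{eq:form}. Otherwise we may assume
by symmetry that $w=(n\ui)w''$. By \eqref{eq:form}, the two sides are then the
same power of $v$ times
\[
([L_{w''}],\cE_\ui^{(n)}[L_{w'}])\qquad\text{and}\qquad
(m_{w''},E_\ui^{(n)}m_{w'}).
\]
These agree by \eqref{eq:straighten} and the induction hypothesis. This proves
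the claim.

The forms on $\cK$ and on $\cO'\otimes_\cA M$ are nondegenerate. Indeed, in each
degree the bases $\cB_0$ and $\bB$ are finite, and their Gram determinants lie
in $1+v^{-1}\cO[v^{-1}]$. By Corollary \ref{span}, the $[L_w]$ and the $m_w$
span the two modules. So for $c_w\in\cO'$, equation \eqref{eq:gram} gives
\[
\sum_wc_w[L_w]=0\iff\sum_wc_w(m_w,m_{w'})=0\ \text{ for all }w'
\iff\sum_wc_wm_w=0 .
\]
Thus $[L_w]\mapsto m_w$ defines an isomorphism $\chi$, and it preserves the
forms. It intertwines $\cF_\ui^{(n)}$ with $F_\ui^{(n)}$ and $\cK_{\pm\ui}$ with
$\tilde K_{\pm\ui}$ by definition, and $\cE_\ui^{(n)}$ with $E_\ui^{(n)}$ by
\eqref{eq:straighten}. The antilinear maps $\bD$ and $\Psi$ fix every $[L_w]$
and every $m_w$ respectively, so $\chi\bD=\Psi\chi$.
\end{proof}

\subsection{Signed bases}
The last step is Lusztig's argument \cite[14.2.2]{L}, as in \cite{LWX}.

\begin{proof}[Proof of Theorem \ref{main}(4)]
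By Corollary \ref{span}, $\chi(\cB)$ is contained in $M$ and spans it over
$\cA$. Let $x\in\chi(\cB)$, and write $x=\sum_{b\in\bB}c_bb$ with $c_b\in\cA$.
Since $\Psi x=x$, each $c_b$ is invariant under $v\mapsto v^{-1}$. Let
$d\geqslant0$ be the largest exponent of $v$ which occurs in any $c_b$. By
\eqref{eq:orth}, the coefficient of $v^{2d}$ in $(x,x)$ is the sum of the
squares of the coefficients of $v^d$ in the $c_b$, so it is positive. But
$(x,x)\in1+v^{-1}\cO[v^{-1}]$ by Proposition \ref{pairing}. Hence $d=0$, the
$c_b$ are integers, and $\sum_bc_b^2=1$. This shows that
$\chi(\cB)\subset\bB\cup-\bB$. Equality holds because $\chi(\cB)$ spans $M$ and
is stable under change of sign.
\end{proof}

\subsection{Comparison with the restriction functor}
Theorem \ref{main} is now proved. We finish by identifying $\chi$ with the
isomorphism used in \cite{LWX}. Fix $0\leqslant k\leqslant N$. Let
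$\mathbf{Res}$ be the sum of Lusztig's restriction functors for the $N$-framed
quiver in which $W^1,\dots,W^k$ lie in the quotient and $W^{k+1},\dots,W^N$ lie
in the subrepresentation. Let $\cK^{\leqslant k}$ and $\cK^{>k}$ be the groups
attached to these two lists of framings. Apply
$(\bD\times\bD)\,\mathbf{Res}\,\bD$, localize, and exchange the factors. This
gives a map
\[
\Delta':\bigoplus_\nu\sK(\cQ_\nu)\longrightarrow
\cK^{>k}\otimes_{\cO'}\cK^{\leqslant k}.
\]

\begin{proposition}\label{res}
The map $\Delta'$ factors through $\cK$, and $(\chi\otimes\chi)\Delta'=\chi$.
In particular, it induces an isomorphism of modules
$\cK\cong\cK^{>k}\otimes_{\cO'}\cK^{\leqslant k}$.
\end{proposition}

\begin{proof}
By Lemma \ref{key}, it suffices to show that
$(\chi\otimes\chi)\Delta'[L_w]=m_w$. By \cite[Lemma 12.3.3 and Chapter 13]{L},
$[L_w]$ is the monomial $\theta_w$ in the algebra $\mathbf f$ of the framed
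quiver, and $(\bD\times\bD)\,\mathbf{Res}\,\bD$ is the corresponding component
of the coproduct of $\mathbf f$. This coproduct sends each generator $\theta$ to
$\theta\otimes1+1\otimes\theta$, and it is multiplicative for the product
$(x_1\otimes x_2)(y_1\otimes y_2)=v^{|x_2|\cdot|y_1|}x_1y_1\otimes x_2y_2$.

If $k=0$, only the term $1\otimes\theta_w$ survives localization, and the claim
holds. For $k\geqslant1$ we use induction on the length of $w$. Prefixing
$\be^1$ multiplies the component by $\theta_{\be^1}\otimes1$, which corresponds
to $\iota$. Prefixing $\ui$ replaces a term $x_1\otimes x_2$ by
\[
\theta_\ui x_1\otimes x_2+v_i^{-\langle h_i,\mu\rangle}x_1\otimes\theta_\ui x_2,
\]
where $\mu$ is the weight attached to the degree of $x_1$ and the first $k$
framings. After the exchange of factors, this is the action of
$1\otimes F_\ui+F_\ui\otimes\tilde K_{-\ui}$. Dividing its $n$-th power by
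$[n]_i^!$ treats the prefix $n\ui$. These are the rules which define $m_w$.
\end{proof}

\end{document}
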